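\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{setting}[theorem]{Setting}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\VV}{\mathbb V}
\newcommand{\shA}{\mathcal A}\newcommand{\shF}{\mathcal F}\newcommand{\shH}{\mathcal H}
\newcommand{\shM}{\mathcal M}\newcommand{\shO}{\mathcal O}\newcommand{\shR}{\mathcal R}
\newcommand{\shV}{\mathcal V}\newcommand{\shX}{\mathcal X}\newcommand{\shY}{\mathcal Y}
\newcommand{\shZ}{\mathcal Z}
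\newcommand{\oM}{\overline{\shM}}\newcommand{\oF}{\overline{\shF}}\newcommand{\oS}{\overline S}
\newcommand{\BB}{\mathrm{BB}}
\newcommand{\ord}{\operatorname{ord}}\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}
\title[Modular compactifications of hyperk\"ahler moduli]{Modular compactifications of moduli spaces of polarized hyperk\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare modular and Hodge theoretic compactifications of moduli spaces of polarized hyperk\"ahler manifolds. We show that the stable pair compactification defined by a uniruled divisor is, after normalisation, a semitoric compactification of the period space. For $K3$ surfaces this is a theorem of Alexeev and Engel. We obtain it in all dimensions from an extension theorem for families of Calabi--Yau manifolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

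A moduli space $\shM$ of polarized $K3$ surfaces, or more generally of polarized hyperk\"ahler manifolds, is an open subset of an arithmetic quotient $\shF=\Gamma\backslash D$ of a domain of type IV. Hodge theory provides many compactifications of $\shF$: the Baily--Borel compactification, the toroidal ones \cite{AMRT}, and Looijenga's semitoric compactifications \cite{Loo}, which lie in between. Their structure is well understood, but their boundary points have no a priori meaning as varieties. The minimal model program yields compactifications whose boundary points are varieties, but says little about their structure. It is an old problem to find compactifications which are of both kinds. For principally polarized abelian varieties it was solved by Alexeev \cite{Ale}.

For $K3$ surfaces Gross, Hacking, Keel and Siebert \cite{GHKS} proposed a solution based on the Mori fan of the mirror family. In degree $2$ this fan was computed by Hulek and Liese \cite{HL}, and the resulting toroidal compactification was studied by Hulek, Lehn and Liese \cite{HLL}. Another approach is to choose an ample divisor $R$ on the general surface $X$ and to compactify by stable pairs $(X,\varepsilon R)$. After the cases of degree $2$ \cite{AET} and of elliptic surfaces \cite{ABE}, Alexeev and Engel \cite{AE} proved that this gives a semitoric compactification in every degree if $R$ is the sum of the rational curves in the polarizing linear system. Their proof rests on Kulikov models, their periods and their deformation theory. Odaka \cite{Oda} gave a second proof as part of his study of compactifications by polarized Calabi--Yau varieties, called weak K-moduli, and discussed generalisations.

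In higher dimension projective moduli spaces of stable Calabi--Yau pairs exist by the work of Koll\'ar and Xu \cite{KX} and Birkar \cite{Bir23}. Recently Birkar \cite{Bir26} has constructed natural divisors to which this applies, for instance on Fano varieties of lines, and has raised the problem of comparing the resulting spaces with Hodge theoretic ones. We are not aware of any moduli space of polarized hyperk\"ahler manifolds of dimension greater than $2$ for which such a comparison was known.

Our aim is to make this comparison in all dimensions. We say that a divisor has \emph{genus zero} if its components have geometric genus zero. Uniruled divisors are the main example. We assume $b_2\ge 6$, which holds for all known hyperk\"ahler manifolds.

\begin{theorem}\label{thm:A}
Let $\shM\subset\shF$ be a connected component of the moduli space of polarized hyperk\"ahler manifolds $(X,L)$. Let $R\in|aL|$, $a>0$, be a divisor of genus zero, chosen algebraically on the general member. Then the normalisation $\oM^R$ of the compactification by stable pairs $(X,\varepsilon R)$ is a semitoric compactification of $\shF$. In particular there are a toroidal compactification $\oF^\Sigma$ and birational morphisms
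\[
\oF^\Sigma\longrightarrow\oM^R\longrightarrow\oF^{\BB}.
\]
\end{theorem}

Such a divisor can be chosen canonically as soon as the very general member of $\shM$ contains one uniruled divisor. By \cite{CMP,MP} this is so for all but finitely many components of $K3^{[k]}$ type and of generalised Kummer type in each dimension, and for all components of $K3^{[k]}$ type with $k\le7$. All these moduli spaces therefore have a compactification which is both modular and semitoric (Corollary \ref{cor:exist}).

Theorem \ref{thm:A} is a special case of a statement which does not refer to stable pairs. We call a normal projective birational model of $\shM$ a \emph{modular compactification} if, over a finite cover, the tautological family extends to a family of semi-log canonical Calabi--Yau varieties, with a possibly empty divisor of genus zero, and if the resulting pairs vary in moduli along every curve. The precise formulation is Definition \ref{def:modular}.

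\begin{theorem}\label{thm:B}
Every modular compactification of $\shM$ is a semitoric compactification of $\shF$.
\end{theorem}

This holds for all deformation types. For the empty divisor it says that weak K-moduli compactifications are semitoric up to normalisation, with no further condition on the singularities at the boundary. Both theorems come from a general property of Calabi--Yau manifolds.

\begin{theorem}\label{thm:C}
Let $\oS$ be a smooth projective variety and $S\subset\oS$ the complement of a simple normal crossing divisor. Let $\pi\colon(\shX,\shR)\to S^\circ$ be a family of Calabi--Yau $n$-folds with ample divisors of genus zero over a dense open subset of $S$. Assume that the variation of Hodge structure $R^n\pi_*\QQ$ extends to $S$ and has unipotent local monodromy along $\oS\setminus S$. Then the map from $S^\circ$ to the moduli space of stable pairs extends to a morphism on a toroidal modification of $\oS$.
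\end{theorem}

Nothing is assumed about the singularities of $\shR$ or about the behaviour of $\shR$ along $S\setminus S^\circ$.

The proof uses neither Kulikov models nor any classification of the boundary varieties. Suppose that stable limits vary along a curve on which the limit Hodge structure is constant. We show that the volume form of these limits then lifts to an $n$-form on their total space, which has dimension $n+1$. The kernel of this form is a vector field, and its flow trivialises the family. The flow also preserves the divisor, because a divisor of genus zero supports no such form. This is a version of the infinitesimal Torelli theorem at the boundary, and it is the new ingredient of the paper. The vanishing of forms which we use goes back to Mumford \cite{Mum69}. For $K3$ surfaces it corresponds to the rigidity of limits of rational curves in \cite[\S10]{AE}. From \cite{AE} we also take the idea of resolving the moduli map torically, and the characterisation of semitoric compactifications which concludes the proof.

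The paper is arranged as follows. In Section \ref{sec:comp} we recall the two kinds of compactifications and define modular compactifications (Definition \ref{def:modular}). Section \ref{sec:two} contains the construction of the vector field (Theorem \ref{thm:rigid}). In Section \ref{sec:ext} we deduce the extension theorem (Theorem \ref{thm:ext}), of which Theorem \ref{thm:C} is a special case. Theorems \ref{thm:B} and \ref{thm:A} are proved in Section \ref{sec:hk}, where we also discuss the existence of divisors of genus zero and give examples.

All varieties are irreducible, unless they are fibres, and are defined over $\CC$.

\section{Modular and semitoric compactifications}\label{sec:comp}

\subsection{Families of Calabi--Yau pairs}

By a Calabi--Yau manifold we mean a connected projective manifold with trivial canonical bundle. For semi-log canonical (slc) singularities and stable pairs we refer to \cite{Kol}.

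\begin{definition}
An effective divisor on a projective manifold has \emph{genus zero} if a resolution of each of its irreducible components has no nonzero holomorphic form of top degree. We allow the zero divisor.
\end{definition}

A divisor whose components are uniruled has genus zero. On a surface the divisors of genus zero are the sums of rational curves. In a family the condition is constructible, by generic simultaneous resolution and the deformation invariance of the geometric genus.

\begin{definition}\label{def:family}
Let $T$ be a normal variety. A \emph{family of Calabi--Yau pairs} over $T$ consists of a flat projective morphism $\pi\colon\shX\to T$ with connected slc fibres and an effective $\QQ$-Cartier divisor $\shR$ on $\shX$, such that
\begin{itemize}
\item[(i)] $K_{\shX/T}$ is $\QQ$-Cartier and numerically trivial on the fibres,
\item[(ii)] the support of $\shR$ contains no component of a fibre, and no component of the singular locus of a fibre which has codimension $1$ in that fibre,
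\item[(iii)] the general fibre of $\pi$ is a Calabi--Yau manifold.
\end{itemize}
The family has \emph{genus zero} if the general fibre of $\shR$ has genus zero. It is \emph{effective} if each isomorphism class of pairs occurs as a fibre over at most countably many points of $T$.
\end{definition}

These families are locally stable in the sense of \cite[Chapter 4]{Kol}. We shall use the following consequences. The total space is normal. Conditions (i) and (ii) and the formation of $K_{\shX/T}$ are compatible with base change. If $T$ is smooth and $T_0\subset T$ is a smooth divisor, then $(\shX,\pi^{-1}(T_0))$ is log canonical.

\begin{theorem}[\cite{KX}, see also \cite{Bir23,Kol}]\label{thm:KX}
Consider a family of Calabi--Yau manifolds $X$ with effective ample divisors $R$ over a variety. For $0<\varepsilon\ll1$ let $P$ be the closure of its image in the coarse moduli space of stable pairs $(X,\varepsilon R)$. Then $P$ is projective and does not depend on $\varepsilon$. There are a finite surjective morphism $T\to P$ from a normal variety and a family of Calabi--Yau pairs over $T$ whose fibre over a point is the pair parametrised by the image of this point.
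\end{theorem}

The cover $T$ exists because the moduli stack is a Deligne--Mumford stack of finite type. The family over $T$ is clearly effective.

\subsection{Moduli of hyperk\"ahler manifolds}

A hyperk\"ahler manifold is a simply connected compact K\"ahler manifold $X$ such that $H^0(X,\Omega^2_X)$ is spanned by a symplectic form. We write $\dim X=n=2k$ and assume $b_2(X)\ge6$. Let $\shM$ be a connected component of the coarse moduli space of pairs $(X,L)$ with $L$ primitive and ample \cite{Vie}. The orthogonal complement of $c_1(L)$ in $H^2(X,\ZZ)$ is a lattice of signature $(2,b_2-3)$. Let $D$ be the associated domain of type IV and $\Gamma$ the polarized monodromy group, which is arithmetic. By the Torelli theorem \cite{Ver}, \cite[Theorem 1.10]{Mar} the period map
\[
\shM\longrightarrow\shF=\Gamma\backslash D
\]
is an open immersion.

\begin{definition}\label{def:modular}
A \emph{modular compactification} of $\shM$ is a normal projective variety $\oM$ with a birational map $\shM\dashrightarrow\oM$ for which there exist a finite surjective morphism $T\to\oM$ from a normal variety and an effective family $(\shX,\shR)\to T$ of Calabi--Yau pairs of genus zero with the following property. Over a dense open subset of $T$, the space $\shX$ is a family of polarized hyperk\"ahler manifolds whose classifying map is the induced map $T\dashrightarrow\shM$.
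\end{definition}

\begin{remark}
Suppose that $\shR=0$ and that the family carries a relatively ample line bundle for which each isomorphism class of polarized fibres occurs finitely often, as for weak K-moduli \cite{Oda}. Then the family is effective. Indeed, slc singularities are Du Bois, so $h^1(\shO)$ is constant in the family and hence zero. Thus every fibre has countable Picard group.
\end{remark}

\subsection{Semitoric compactifications}

Each isotropic line $\ell$ in the primitive lattice gives a hyperbolic lattice $\ell^\perp/\ell$. A toroidal compactification $\oF^\Sigma$ is defined by a $\Gamma$-admissible collection $\Sigma$ of rational polyhedral decompositions of the positive cones of these lattices. In a semitoric compactification the cones are only required to be locally rational polyhedral, subject to a compatibility condition along the $1$-dimensional cusps. We refer to \cite{Loo} for the construction, since we only need the following characterisation. It holds for all arithmetic quotients of type IV.

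\begin{theorem}[{\cite[\S5]{AE}}]\label{thm:sandwich}
A normal compactification $\oF$ of $\shF$ is semitoric if and only if there are a toroidal compactification $\oF^\Sigma$ and morphisms $\oF^\Sigma\to\oF\to\oF^{\BB}$ which restrict to the identity on $\shF$.
\end{theorem}

\section{Degenerations in two parameters}\label{sec:two}

In this section we show that a family of degenerate fibres is trivial if the limit Hodge structure does not move.

\begin{setting}\label{set:two}
Let $B=\Delta\times\Delta$ be a bidisc with coordinates $(t,b)$ in a smooth algebraic surface, such that $B_0=\{t=0\}$ is part of an algebraic curve. Put $B^*=B\setminus B_0$. Let $\pi\colon(\shX,\shR)\to B$ be the restriction of a family of Calabi--Yau pairs of relative dimension $n$ over this surface. We assume that the fibres over $B^*$ are Calabi--Yau manifolds and that the monodromy of $R^n\pi_*\QQ$ on $B^*$ is unipotent. We write $\shX_0=\pi^{-1}(B_0)$, so that $\dim\shX_0=n+1$. Let $(\shH,\nabla,F^\bullet)$ be the canonical extension of this variation of Hodge structure to $B$, and let $\eta$ be a generator of the line bundle $F^n\shH$.
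\end{setting}

We shall freely replace $B$ by a neighbourhood of a general point of $B_0$ and make base changes $t\mapsto t^m$. The canonical extension is compatible with both operations.

\subsection{Semistable models}

We call a projective morphism $\rho\colon\shY\to B$ \emph{semistable} if $\shY$ is smooth, $\rho$ is smooth over $B^*$, and $\shY_0=\rho^*B_0$ is a reduced simple normal crossing divisor whose strata are smooth over $B_0$.

\begin{lemma}\label{lem:model}
After shrinking and base change there are an open subset $U\subset\shX$ and a projective birational morphism $\mu\colon\shY\to\shX$ such that
\begin{itemize}
\item[(i)] $\rho=\pi\circ\mu$ is semistable, and $\mu$ is an isomorphism over the smooth locus of $\pi$,
\item[(ii)] $U$ contains the smooth locus of $\pi$, and $\shX\setminus U$ has codimension at least $2$ in $\shX_0$,
\item[(iii)] over $U$ we have $K_\shY=\mu^*K_\shX$ and $\mu_*\shO_{\shY_0}=\shO_{\shX_0}$.
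\end{itemize}
\end{lemma}

\begin{proof}
The fibres of $\pi$ are nodal in codimension $1$. Hence at a general point of a divisorial component of the singular locus of $\shX_0$, the space $\shX$ is analytically the product of $\{xy=t^j\}$, for some $j>0$, with a smooth factor on which $b$ is a coordinate. Let $U$ consist of the points of this form and the smooth locus of $\pi$. After shrinking, (ii) holds.

The pair $(U,U\cap\shX_0)$ is toroidal, and a toroidal blow-up turns it into a simple normal crossing pair. Extend this blow-up to $\shX$ and take a log resolution which is an isomorphism over the simple normal crossing locus. Then apply semistable reduction \cite{KKMS}, which consists of a base change, normalisation and a toroidal modification. None of these steps changes the smooth locus of $\pi$. After shrinking, generic smoothness gives (i).

Over $U$ the morphism $\mu$ is toroidal, so $K_\shY+\shY_0=\mu^*(K_\shX+\shX_0)$ there. Since $\shY_0=\mu^*\shX_0$, this is the first claim of (iii). The second follows from $R^1\mu_*\shO_\shY=0$, as toroidal singularities are rational.
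\end{proof}

For a semistable morphism $\rho\colon\shY\to B$ we consider the vector bundles
\[
\widetilde\shA^1_\shY=\Omega^1_\shY(\log\shY_0)/\langle dt/t\rangle,
\qquad
\shA^1_\shY=\widetilde\shA^1_\shY/\langle db\rangle
\]
and their exterior powers $\widetilde\shA^p_\shY$ and $\shA^p_\shY$. Thus $\shA^p_\shY$ is the sheaf of relative logarithmic forms, and its top power is $\omega_{\shY/B}$. At a smooth point of $\shY_0$ the restriction $\widetilde\shA^p_\shY|_{\shY_0}$ is the sheaf of ordinary $p$-forms on $\shY_0$. There are exact sequences
\begin{equation}\label{eq:seq}
0\longrightarrow\shA^{p-1}_\shY\xrightarrow{\ db\,\wedge\ }\widetilde\shA^p_\shY\longrightarrow\shA^p_\shY\longrightarrow0.
\end{equation}
We use the following standard facts \cite{Ste,Ill,Kat}.
\begin{itemize}
\item[(H1)] The sheaves $R^q\rho_*\shA^p_\shY$ are locally free and commute with base change.
\item[(H2)] The Hodge filtration of the canonical extension $\shH$ is a filtration by subbundles with $F^p/F^{p+1}=R^{n-p}\rho_*\shA^p_\shY$.
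\item[(H3)] The map $F^n\to F^{n-1}/F^n$ induced by $\nabla_{\partial/\partial b}$ is, up to sign, the connecting homomorphism of \eqref{eq:seq} for $p=n$.
\end{itemize}
In particular $\eta$ is a generator of $\rho_*\omega_{\shY/B}$.

\begin{lemma}\label{lem:gen}
The form $\eta$ generates $\omega_{\shX/B}$. Hence it generates $\omega_{\shY/B}$ on $\mu^{-1}(U)$.
\end{lemma}

\begin{proof}
The divisor of $\eta$ on $\shX$ is effective and supported on $\shX_0$. By Definition \ref{def:family}(i) it is $\QQ$-Cartier and numerically trivial on the fibres. By Zariski's lemma it equals $a\shX_0$, and $a\ge0$ is an integer because $\shX_0$ is reduced. Since $(\shX,\shX_0)$ is log canonical and $\shY_0=\mu^*\shX_0$ is reduced, $K_\shY-\mu^*K_\shX$ is effective. Hence $\eta/t^a$ is a section of $\omega_{\shY/B}$, which forces $a=0$. The second claim follows from Lemma \ref{lem:model}(iii).
\end{proof}

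\subsection{Lifting the volume form}

The condition that the limit Hodge structure does not move is
\begin{equation}\label{eq:const}
\nabla_{\partial/\partial b}\,\eta\in t\shH.
\end{equation}
It is preserved by shrinking and base change.

\begin{lemma}\label{lem:lift}
If \eqref{eq:const} holds, then $\eta|_{\shY_0}$ lifts to a section $\tilde\eta$ of $\widetilde\shA^n_\shY|_{\shY_0}$.
\end{lemma}

\begin{proof}
By Griffiths transversality and (H2) we have $\nabla_{\partial/\partial b}\eta\in tF^{n-1}$. As $B$ is Stein, (H3) shows that the image of $\eta$ under the connecting homomorphism of \eqref{eq:seq} lies in $t\cdot H^1(\shY,\shA^{n-1}_\shY)$. It therefore restricts to zero in $H^1(\shY_0,\shA^{n-1}_\shY|_{\shY_0})$. The sequence \eqref{eq:seq} consists of vector bundles and stays exact on $\shY_0$. Hence $\eta|_{\shY_0}$ lifts.
\end{proof}

Let $W$ be an irreducible component of the divisor $\shR|_{\shX_0}$. It has dimension $n$, and $\pi$ is smooth at its generic point by Definition \ref{def:family}(ii). Near this point $\mu$ is an isomorphism, so any section of $\widetilde\shA^n_\shY|_{\shY_0}$ restricts to an $n$-form on a dense open subset of $W$.

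\begin{lemma}\label{lem:vanish}
Assume that the family has genus zero. Then every section $\alpha$ of $\widetilde\shA^n_\shY|_{\shY_0}$ restricts to zero on $W$.
\end{lemma}

\begin{proof}
Let $\shR'\subset\shY$ be the strict transform of a component of $\shR$ containing $W$. After shrinking, apply semistable reduction to a resolution of $\shR'$. We obtain a base change $B'\to B$, given by $t=\tau^m$, a semistable morphism $\shZ\to B'$ of relative dimension $n-1$, and a morphism $\gamma\colon\shZ\to\shY$ over $B'\to B$ with image $\shR'$.

Logarithmic forms pull back to logarithmic forms, and $dt/t=m\,d\tau/\tau$. Hence $\gamma^*\alpha$ is a section of $\widetilde\shA^n_\shZ|_{\shZ_0}$. Since $\shA^n_\shZ=0$, the sequence \eqref{eq:seq} identifies this bundle with $\omega_{\shZ/B'}|_{\shZ_0}$. The general fibre of $\shZ\to B'$ is a disjoint union of smooth models of components of a divisor of genus zero. So it has no nonzero section of the canonical bundle. By (H1) the same is true of the restriction of $\omega_{\shZ/B'}$ to every fibre. Thus $\gamma^*\alpha=0$.

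Some component $Z$ of $\shZ_0$ dominates $W$, and $Z\dashrightarrow W$ is generically \'etale because both have dimension $n$. At a general point of $Z$ the section $\gamma^*\alpha$ is the ordinary pull-back of $\alpha|_W$. Hence $\alpha|_W=0$.
\end{proof}

\subsection{The vector field}

We can now prove the main result of this section.

\begin{theorem}\label{thm:rigid}
Assume Setting \ref{set:two} and condition \eqref{eq:const}. Then $\shX_0\to B_0$ is a product near a general point of $B_0$. If the family has genus zero, then so is the family of pairs $(\shX_0,\shR|_{\shX_0})\to B_0$.
\end{theorem}

\begin{proof}
Let $\tilde\eta$ be as in Lemma \ref{lem:lift}. By Lemma \ref{lem:gen} the form $\theta=db\wedge\eta$ generates the line bundle $\widetilde\shA^{n+1}_\shY$ on $\mu^{-1}(U)$. Contraction with $\theta$ identifies $(\widetilde\shA^1_\shY)^\vee$ with $\widetilde\shA^n_\shY$ on this open set. Hence there is a unique section $\xi$ of $(\widetilde\shA^1_\shY)^\vee$ on $\shY_0\cap\mu^{-1}(U)$ with
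\[
\iota_\xi\theta=\tilde\eta.
\]
We have $db\wedge\tilde\eta=\theta$. Contracting the identity $db\wedge\theta=0$ with $\xi$ gives $\xi(b)\,\theta=db\wedge\tilde\eta$, and so $\xi(b)=1$.

Local sections of $(\widetilde\shA^1_\shY)^\vee$ are vector fields on $\shY$ which annihilate $t$. They induce derivations of $\shO_{\shY_0}$, and multiples of $t$ induce zero. Thus $\xi$ defines a derivation of $\shO_{\shY_0}$ over $U$. By Lemma \ref{lem:model}(iii) it descends to a derivation of $\shO_{\shX_0}$ on $U\cap\shX_0$. The space $\shX_0$ satisfies Serre's condition $S_2$, being flat over a smooth curve with slc fibres. By Lemma \ref{lem:model}(ii) the derivation therefore extends to all of $\shX_0$.

We have obtained a holomorphic vector field $\xi$ on the complex space $\shX_0$ which lifts $\partial/\partial b$. It generates a local flow \cite{Kau}. Since $\shX_0\to B_0$ is proper, the flow trivialises this morphism locally on $B_0$.

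Now assume that the family has genus zero, and let $W$ be a component of $\shR|_{\shX_0}$. At a general point of $W$ the space $\shX_0$ is smooth, $W$ is a smooth hypersurface and $\theta$ is a volume form. Thus $\xi$ is tangent to $W$ if and only if $(\iota_\xi\theta)|_W=0$. This holds by Lemma \ref{lem:vanish}. The flow therefore preserves every component of $\shR|_{\shX_0}$, and hence this divisor.
\end{proof}

\section{Extension over toroidal modifications}\label{sec:ext}

We now turn Theorem \ref{thm:rigid} into a statement about moduli maps. For the application to hyperk\"ahler manifolds we must allow the family to exist only on a cover of the base.

\begin{setting}\label{set:ext}
Let $\oS$ be a smooth projective variety, $E$ a simple normal crossing divisor on it and $S=\oS\setminus E$. Let $\VV$ be a polarizable variation of rational Hodge structure of weight $n$ on $S$ with unipotent local monodromy along $E$. Let $\phi\colon\oS\dashrightarrow P$ be a rational map to a projective variety. Let $T\to P$ be a finite morphism from a normal variety which carries an effective family of Calabi--Yau pairs of dimension $n$. We assume that there are a smooth variety $S'$, a dominant generically finite morphism $S'\to S$ and a morphism $S'\to T$ lifting $\phi$ such that
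\begin{itemize}
\item[(i)] all fibres of the induced family $\pi\colon(\shX,\shR)\to S'$ are Calabi--Yau manifolds with divisors of genus zero,
\item[(ii)] there is a morphism of variations of Hodge structure $\VV|_{S'}\to R^n\pi_*\QQ$ which is an isomorphism on $F^n$.
\end{itemize}
We write $\shV$ for the canonical extension of $\VV$ to $\oS$, and $G\subset\oS\times P$ for the closure of the graph of $\phi$. We assume $\dim S\ge2$, since otherwise $\phi$ is a morphism.
\end{setting}

\subsection{Test surfaces}

\begin{lemma}\label{lem:test}
Let $C\subset G$ be an irreducible curve. There are a smooth projective surface $Q$, morphisms $g\colon Q\to\oS$ and $h\colon Q\to T$, and an irreducible curve $C'\subset Q$, such that $C'$ maps onto $C$ and $(g,h)$ factors through $S'$ on a dense open subset $Q^\circ\subset Q$.
\end{lemma}

\begin{proof}
Choose a projective compactification of $S'$ to which the morphisms to $\oS$ and $T$ extend. It surjects onto $G$, so it contains an irreducible curve mapping onto $C$. Intersecting general hypersurfaces of large degree through this curve, we find an irreducible surface which contains the curve and meets $S'$. Let $Q$ be a resolution of this surface.
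\end{proof}

We pull back the family along $h$. At a general point of any curve in $Q$ we are, after a base change which makes the monodromy unipotent, in Setting \ref{set:two} with $B^*\subset Q^\circ$, and the family has genus zero. The morphism in Setting \ref{set:ext}(ii) then extends to a horizontal morphism
\begin{equation}\label{eq:VH}
g^*\shV\longrightarrow\shH,\qquad\text{which induces}\qquad g^*F^n\shV\xrightarrow{\ \sim\ }F^n\shH.
\end{equation}
Indeed, polarizable variations of Hodge structure form a semisimple category. So the morphism is a projection onto a direct summand followed by the inclusion of a direct summand. The canonical extension and its Hodge filtration are compatible with direct sums and, for unipotent monodromy, with pull-back \cite{Sch}.

\begin{proposition}\label{prop:regular}
The map $\phi$ is regular at every point of $\oS$ which lies on at most one component of $E$.
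\end{proposition}

\begin{proof}
Suppose that $\phi$ is not regular at such a point $s$. By Zariski's main theorem the fibre of $G\to\oS$ over $s$ contains an irreducible curve $C$. Apply Lemma \ref{lem:test}. Then $g(C')=\{s\}$, while $h(C')$ is a curve. Let $B$ be a bidisc as above at a general point of $C'$, with $B_0$ mapping to $C'$.

Assume first that $s\in E$. Choose coordinates $q,w_1,\dots,w_r$ centred at $s$ with $E=\{q=0\}$. Then $g^*q$ is a unit times $t^a$ for some $a>0$. After multiplying $t$ by a unit we can assume $g^*q=t^a$. Moreover $g^*w_j=tu_j$ with $u_j$ holomorphic, since $g$ contracts $B_0$ to $s$. Let $e$ be a generator of $F^n\shV$ at $s$. Since $g^*q$ does not depend on $b$, we find
\[
\nabla_{\partial/\partial b}\,g^*e=t\sum_j\frac{\partial u_j}{\partial b}\;g^*\big(\nabla_{\partial/\partial w_j}e\big)\in t\cdot g^*\shV.
\]
If $s\notin E$, the same formula holds for any coordinates $w_j$ centred at $s$.

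By \eqref{eq:VH} the image $\eta$ of $g^*e$ generates $F^n\shH$ and satisfies \eqref{eq:const}. By Theorem \ref{thm:rigid} the pairs over a nonempty analytically open subset of $C'$ are all isomorphic. As $h$ is not constant on $C'$, this contradicts the effectivity of the family over $T$.
\end{proof}

\subsection{Resolving the indeterminacy}

The pair $(\oS,E)$ has a finite cone complex, with one cone $\RR^c_{\ge0}$ for each stratum of codimension $c$. A subdivision of this complex defines a \emph{toroidal modification} of $\oS$, which is an isomorphism over $S$ \cite{KKMS}. If the subdivision is regular and projective, the modification again satisfies the assumptions of Setting \ref{set:ext}. The following argument is a global form of the toric resolution in \cite[\S9]{AE}.

\begin{theorem}\label{thm:ext}
In Setting \ref{set:ext} there is a smooth projective toroidal modification $\oS_1\to\oS$ on which $\phi$ is a morphism.
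\end{theorem}

\begin{proof}
Embed $P$ in a projective space and let $I\subset\shO_{\oS}$ be the base ideal of the linear system without fixed part which defines $\phi$. Its zero set has codimension at least $2$ and is the indeterminacy locus. Each point $w$ of the cone complex defines a monomial valuation $\ord_w$. On every cone the function $w\mapsto\ord_w(I)$ is the minimum of finitely many integral linear forms, given by the vertices of the Newton polyhedron of $I$ at the generic point of the stratum. Choose a regular projective subdivision on whose cones this function is linear, and let $\oS_1$ be the corresponding modification, with boundary components $E_i$. Write
\[
I\cdot\shO_{\oS_1}=I_1\cdot\shO_{\oS_1}(-A),\qquad A=\sum_i\ord_{E_i}(I)\,E_i.
\]
The functions $\ord_w(I)$ and $\ord_w(A)$ are linear on the new cones and agree on their rays. Hence $\ord_w(I_1)=0$ for all $w$, which means that the zero set $V(I_1)$ contains no stratum of $\oS_1$. In particular it contains no divisor, and $I_1$ is the base ideal of $\phi$ on $\oS_1$.

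Suppose that $x\in V(I_1)$, and let $O$ be the stratum containing $x$. By Proposition \ref{prop:regular}, applied to $\oS_1$, the codimension of $O$ is at least $2$. Let $\oS_2\to\oS_1$ be the blow-up of the closure of $O$. Since $O\not\subset V(I_1)$, the ideal $I_1\cdot\shO_{\oS_2}$ does not vanish on the exceptional divisor. So it is the base ideal of $\phi$ on $\oS_2$. It vanishes on the whole fibre over $x$. But a general point of this fibre lies on only one boundary component. This contradicts Proposition \ref{prop:regular}, applied to $\oS_2$. Hence $V(I_1)$ is empty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Let $T\to P$ be as in Theorem \ref{thm:KX}, and let $\VV$ be the extension of $R^n\pi_*\QQ$ to $S$. Stable pairs have finite automorphism groups. So the scheme of isomorphisms between fibres of the given family and fibres of the family over $T$ is quasi-finite and surjective over $S^\circ$. Let $S'$ be a smooth dense open subset of a component which dominates $S^\circ$. We are now in Setting \ref{set:ext}, and Theorem \ref{thm:ext} applies.
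\end{proof}

\begin{example}
Let $p\colon X\to Z$ be a smooth Calabi--Yau Weierstra\ss\ model over a Fano manifold, with section $Z_0$ and discriminant $\Delta_p\in|-12K_Z|$. The divisor $R=Z_0+p^*\Delta_p$ is ample. It has genus zero, because $Z_0$ is Fano and $p^*\Delta_p$ is covered by singular fibres. Hence Theorem \ref{thm:C} applies to families of these manifolds in every dimension. For $Z=\mathbb P^1$ this is the divisor formed by the section and the singular fibres which is studied in \cite{ABE}.
\end{example}

\section{Hyperk\"ahler manifolds}\label{sec:hk}

\subsection{The two morphisms}

Let $\oM$ be a modular compactification of $\shM$, with cover $T\to\oM$. We construct the two morphisms required by Theorem \ref{thm:sandwich}.

Choose a neat normal subgroup $\Gamma'\subset\Gamma$ of finite index and put $S=\Gamma'\backslash D$. Let $\oS$ be a smooth projective toroidal compactification of $S$ with simple normal crossing boundary \cite{AMRT}. On $S$ there is the tautological variation of Hodge structure $\VV_2$ of weight $2$. Its local monodromy is unipotent. We put $\VV=\operatorname{Sym}^k\VV_2$, which has weight $n=2k$, and we let $\phi$ be the rational map $S\to\shF\dashrightarrow\oM$.

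Let $T^\circ\subset T$ be a smooth dense open subset over which $\shX$ is a family of polarized hyperk\"ahler manifolds and all fibres of $\shR$ have genus zero. Let $S'\to T^\circ$ be the finite \'etale cover defined by $\Gamma'$. The period map $S'\to S$ is dominant and generically finite, and $\VV_2|_{S'}$ is the primitive part of $R^2\pi_*\QQ$. The cup product gives a morphism $\VV|_{S'}\to R^n\pi_*\QQ$. It is an isomorphism on $F^n$, since the $k$-th power of a symplectic form is a volume form. Thus we are in Setting \ref{set:ext} with $P=\oM$.

\begin{proposition}\label{prop:tor}
There is a projective toroidal compactification $\oF^\Sigma$ such that $\shF\dashrightarrow\oM$ extends to a morphism $f\colon\oF^\Sigma\to\oM$.
\end{proposition}

\begin{proof}
The cone complex of $\oS$ is the quotient by $\Gamma'$ of the collection of fans defining $\oS$, and its subdivisions correspond to $\Gamma'$-admissible refinements of this collection. By Theorem \ref{thm:ext} there is such a refinement for which $\phi$ is a morphism. It has finitely many translates under $\Gamma$. Let $\Sigma$ be a projective $\Gamma$-admissible refinement of all of them. Then $\phi$ is a morphism on $\oS^\Sigma$. It is invariant under $\Gamma/\Gamma'$ and descends to the quotient $\oF^\Sigma$.
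\end{proof}

\begin{proposition}\label{prop:bb}
The natural morphism $\beta\colon\oF^\Sigma\to\oF^{\BB}$ factors through $f$.
\end{proposition}

\begin{proof}
The morphism $f$ is projective and birational and $\oM$ is normal. So $f_*\shO=\shO$, and it suffices to show that $\beta$ contracts every curve which $f$ contracts. After refining we may assume that $\oS$ maps onto $\oF^\Sigma$, so that $\phi$ is a morphism on $\oS$. The line bundle $F^n\shV$ is the $k$-th power of the extended Hodge bundle of $\VV_2$. It is the pull-back of an ample line bundle on the Baily--Borel compactification of $S$ \cite{Mum77}. We therefore have to show that $F^n\shV$ has degree zero on every irreducible curve $C\subset\oS=G$ which $\phi$ contracts.

Let $Q$, $g$, $h$ and $C'$ be as in Lemma \ref{lem:test}, and let $\pi\colon\shX_Q\to Q$ be the induced family. Over $Q^\circ$ we have an isomorphism
\begin{equation}\label{eq:hodge}
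\pi^*g^*F^n\shV\cong\omega_{\shX_Q/Q}.
\end{equation}
By \eqref{eq:VH} and Lemma \ref{lem:gen} it has neither zeros nor poles over the general point of any curve in $Q$. Here we use that the absence of zeros and poles can be checked after a finite base change. Since $\pi$ is flat and $\shX_Q$ is normal, \eqref{eq:hodge} extends to all of $\shX_Q$.

As $T\to\oM$ is finite, $h$ contracts $C'$. So the family over $C'$ is a product, and its relative canonical class is numerically trivial. By \eqref{eq:hodge} the degree of $g^*F^n\shV$ on $C'$ is zero. Since $g(C')=C$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Propositions \ref{prop:tor} and \ref{prop:bb} give birational morphisms $\oF^\Sigma\to\oM\to\oF^{\BB}$ of normal projective varieties. Their composition is an isomorphism over $\shF$, and hence so is each of them. Thus $\oM$ is a normal compactification of $\shF$. It is semitoric by Theorem \ref{thm:sandwich}.
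\end{proof}

\subsection{Stable pairs}

In Theorem \ref{thm:A} we mean by a choice of $R$ a relative divisor in $|aL|$ on the universal family over a dense open substack of the moduli stack. Let $\shM^\circ\subset\shM$ be the corresponding open subset. We obtain a morphism from $\shM^\circ$ to the projective variety $P$ of Theorem \ref{thm:KX}, and $\oM^R$ is the normalisation of $P$.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Since $\Pic(X)$ is torsion free, the pair $(X,R)$ determines $(X,L)$. Hence $\shM^\circ\to P$ is injective, and so birational. The cover $T\to P$ of Theorem \ref{thm:KX} factors through $\oM^R$ and carries an effective family of Calabi--Yau pairs of genus zero. After a further finite cover the polarization $L$ is defined on this family over a dense open subset. Thus $\oM^R$ is a modular compactification, and Theorem \ref{thm:B} applies.
\end{proof}

\begin{corollary}\label{cor:orbit}
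In the situation of Theorem \ref{thm:A} the following hold.
\begin{itemize}
\item[(i)] The family of pairs extends to a family of stable pairs over a finite cover of a toroidal compactification of $\shF$.
\item[(ii)] Consider a degeneration over a punctured disc which maps to $\shM^\circ$, with unipotent monodromy $\exp N$ and limit Hodge filtration $F$ on $H^2$. Its stable limit depends only on the $\Gamma$-orbit of $(\QQ_{>0}N,\exp(\CC N)F)$.
\end{itemize}
\end{corollary}

\begin{proof}
For (i) take the normalisation of a component of $\oF^\Sigma\times_{\oM^R}T$ which dominates $\oF^\Sigma$. The data in (ii) determine the limit point in $\oF^\Sigma$, and the stable limit is parametrised by the image of this point in $P$.
\end{proof}

\subsection{Existence and examples}

It remains to show that there are natural divisors to which Theorem \ref{thm:A} applies.

\begin{lemma}\label{lem:finite}
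A linear system on a Calabi--Yau manifold $X$ contains only finitely many prime divisors of genus zero.
\end{lemma}

\begin{proof}
These divisors form a constructible set. If it were infinite, we would find a smooth family $\shZ\to C$ of their resolutions over a curve, with a dominant morphism $\shZ\to X$. The pull-back of a volume form of $X$ is nonzero. It induces a nonzero canonical form on the general fibre of $\shZ\to C$, a contradiction.
\end{proof}

Let $R_m$ be the sum of all prime divisors of genus zero in $|L|,|2L|,\dots,|mL|$. By Lemma \ref{lem:finite} and constructibility this is a relative divisor over a dense open substack of the moduli stack. It involves no choice other than $m$.

\begin{corollary}\label{cor:exist}
Suppose that the very general member of $\shM$ contains a uniruled divisor. Then for all sufficiently large $m$ the stable pair compactification $\oM^{R_m}$ is defined and is a semitoric compactification of $\shF$. The assumption is satisfied
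\begin{itemize}
\item[(i)] for all components of $K3^{[k]}$ type with $k\le7$,
\item[(ii)] in every dimension, for all but finitely many components of $K3^{[k]}$ type and of generalised Kummer type.
\end{itemize}
\end{corollary}

\begin{proof}
The very general member has Picard group $\ZZ L$. So a uniruled prime divisor on it lies in some $|jL|$, and $R_m\ne0$ for $m\ge j$. Now apply Theorem \ref{thm:A}. In the cases (i) and (ii) some multiple of the polarization of every member is represented by a uniruled divisor. This is the main result of \cite{CMP} for $K3^{[k]}$ type, and of \cite{MP}, in the form given in the corrigendum, for generalised Kummer type.
\end{proof}

\begin{example}
Fano varieties of lines on cubic fourfolds and double EPW sextics form locally complete families of polarized fourfolds of $K3^{[2]}$ type. By Corollary \ref{cor:exist} both $20$-dimensional period spaces have semitoric compactifications which parametrise, up to a finite map, stable pairs of dimension $4$. For $k=1$ the divisor $R_m$ is the sum of the rational curves in $|jL|$ with $j\le m$, and for $m=1$ we recover the semitoric compactification of \cite{AE}.
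\end{example}

\begin{remark}
Our argument proves the existence of the semitoric fan of $\oM^R$ but does not compute it, and we do not claim that its cones are rational polyhedral. In view of \cite{GHKS,HL,HLL} it is natural to ask whether this fan can be described by the birational geometry of a mirror family of hyperk\"ahler manifolds.
\end{remark}

\end{document}
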